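\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ri}{{\rm i}}
\newcommand{\re}{{\rm e}}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\Oi}{{\Omega^-}}
\newcommand{\Oe}{{\Omega^+}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\B}{B_{k,\eta,R}}
\newcommand{\Bp}{B'_{k,\eta,R}}
\newcommand{\NtD}{P^+_{\rm NtD}}
\newcommand{\DtN}{P^+_{\rm DtN}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\N}[1]{\|#1\|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Short proofs of the high-frequency bounds on regularised boundary-integral operators for the Helmholtz Neumann problem}
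\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galkowski, Marchand, and Spence proved wavenumber-explicit $L^2$ bounds on the regularised combined-field operators for sound-hard scattering and on their inverses. We give short proofs of all of these upper bounds. The interior problem that governs the inverses is treated by integration by parts, and the hypersingular operator is bounded by comparing it with its value at an imaginary wavenumber. Neither step uses propagation of defect measures or a semiclassical decomposition of the layer operators. Two of the bounds improve: a factor $(\log k)^{3/2}$ becomes $\log k$, and the bound on the inverses for most frequencies drops from $k^{5d/2+1+\varepsilon}$ to $k^{d+1}(\log k)^2$.
\end{abstract}

\section{Introduction}

\subsection{Motivation, and informal account of the results}

Sound-hard scattering can be reformulated as a second-kind integral equation by composing the hypersingular operator with a regulariser of order $-1$. Bruno, Elling, and Turc \cite{BET} proposed the single-layer operator at wavenumber $\ri k$ for this role. Boubendir and Turc \cite{BT} obtained the first $k$-explicit bounds on the resulting operator, controlling its inverse when the obstacle is a ball. Galkowski, Marchand, and Spence \cite{GMS} then bounded the operator for piecewise-smooth obstacles and its inverse for smooth ones. Their bounds are now used in the convergence theory of boundary-integral methods; see \cite{GRS}.

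The proofs in \cite{GMS} have two substantial microlocal components. One identifies the high-frequency parts of the layer operators as semiclassical pseudodifferential operators. The other applies results on defect measures to an interior problem with a nonlocal impedance condition. This paper replaces the first by a Fourier integral and the second by Green's identity and a Rellich identity. The semiclassical calculus is needed only to extract two inequalities from the hypothesis on the regulariser.

\subsection{The exterior Neumann problem}

Throughout, $\Oi\subset\R^d$, $d\ge2$, is a bounded Lipschitz open set with boundary $\Gamma$ and outward normal $n$, and $\Oe:=\R^d\setminus\overline{\Oi}$ is connected. The traces from $\Omega^\pm$ are $\gamma^\pm$ and $\partial_n^\pm$. For $k>0$ and data $h$, the problem
\begin{equation}\label{eq:ext}
(\Delta+k^2)u=0\ \text{ in }\Oe,\qquad \partial_n^+u=h,\qquad \partial_ru-\ri ku=o\big(r^{(1-d)/2}\big)\ \text{ as } r=|x|\to\infty
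\end{equation}
has exactly one solution, and we set $\NtD h:=\gamma^+u$. The inverse of this map is $\DtN$.

\subsection{The boundary-integral operators}

Let $S_k$, $K_k$, $K_k'$, and $H_k$ be the single-layer, double-layer, adjoint double-layer, and hypersingular operators (see Appendix \ref{app:layer}). For $\eta\in\mathbb{C}\setminus\{0\}$, the direct and indirect formulations of \eqref{eq:ext} involve, respectively,
\[
\B:=\ri\eta\big(\tfrac12I-K_k\big)+RH_k\qquad\text{and}\qquad \Bp:=\ri\eta\big(\tfrac12I-K_k'\big)+H_kR .
\]
For smooth $\Gamma$ we allow the same regularisers as \cite[Assumption 1.1]{GMS}. The class $\Psi^m_\hbar(\Gamma)$ below is that of \cite[Appendix E]{DZ}, with $\hbar=k^{-1}$.

\begin{assumption}\label{ass:R}
The operator $kR$ is an elliptic element of $\Psi^{-1}_\hbar(\Gamma)$ with real principal symbol.
\end{assumption}

The main example is $R=S_{\ri k}$; see \cite[Lemma 4.8]{GMS}. Our proofs do not use this fact.

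\section{Statement of the main results}

In this section norms are from $L^2(\Gamma)$ to itself. The geometric terms are defined in Appendix \ref{app:geo}.

\begin{theorem}[Bounds on the operators]\label{thm:norm}
Given $k_0>0$, in each of the following cases there is $C>0$, independent of $\eta$, such that $\N{\B}+\N{\Bp}\le C\,b(k,\eta)$ for all $k\ge k_0$.
\begin{enumerate}
\item[(i)] $\Gamma$ is $C^\infty$ and curved, $R$ satisfies Assumption \ref{ass:R}, and $b=1+|\eta|$.
\item[(ii)] $\Gamma$ is $C^\infty$, $R$ satisfies Assumption \ref{ass:R}, and $b=(1+|\eta|k^{1/4})\log(k+2)$.
\item[(iii)] $\Gamma$ is piecewise smooth, $R=S_{\ri k}$, and $b=(1+|\eta|k^{1/4})\log(k+2)$.
\item[(iv)] $\Gamma$ is piecewise curved, $R=S_{\ri k}$, and $b=(1+|\eta|k^{1/6})\log(k+2)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Bounds on the inverses]\label{thm:inv}
Let $\Gamma$ be $C^\infty$, let $R$ satisfy Assumption \ref{ass:R}, and fix $\eta\in\R\setminus\{0\}$. There is $k_0\geq1$ such that $\B$ and $\Bp$ are invertible on $L^2(\Gamma)$ for $k\ge k_0$. For such $k$, the sum $\beta(k):=\N{(\B)^{-1}}+\N{(\Bp)^{-1}}$ satisfies the following, with $C$ independent of $k$.
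\begin{enumerate}
\item[(i)] If $\Gamma$ is curved, then $\beta(k)\le Ck^{1/3}$.
\item[(ii)] If $\Oi$ is nontrapping, then $\beta(k)\le Ck^{2/3}$.
\item[(iii)] For every $\delta>0$ there are $J\subset[k_0,\infty)$ with $|J|\le\delta$ and $C=C(\delta)$ such that $\beta(k)\le Ck^{d+1}(\log(k+2))^2$ for $k\notin J$.
\item[(iv)] There is $\alpha>0$ such that $\beta(k)\le C\re^{\alpha k}$.
\end{enumerate}
\end{theorem}

\subsection{Discussion of the main results}

\subsubsection{Comparison with the results and proofs of \cite{GMS}}

Theorems \ref{thm:norm} and \ref{thm:inv} contain \cite[Theorems 2.1, 2.2(i), and 2.3]{GMS}. In Parts (iii) and (iv) of Theorem \ref{thm:norm}, the $\eta$-independent term in \cite{GMS} is $(\log(k+2))^{3/2}$. In Part (iii) of Theorem \ref{thm:inv}, the bound in \cite{GMS} is $Ck^{5d/2+1+\varepsilon}$. We do not revisit the quasimode lower bounds of \cite{GMS}, or its invertibility result for $C^1$ boundaries.

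\paragraph{The inverses.} As in \cite[Lemma 6.1]{BSW} and \cite{GMS}, inverting $\Bp$ amounts to solving \eqref{eq:ext} and then an interior problem with data $R\partial_n^-u-\ri\eta\gamma^-u$. Green's identity controls this interior problem in $H^{1/2}_k(\Gamma)$, as observed in \cite[Lemma 6.6]{GMS}. The difficulty is to reach $H^1_k(\Gamma)$, and for this \cite{GMS} appeals to \cite[\S4]{GLS} and \cite[Lemma 3.3]{GMS2}. We instead apply Green's identity a second time, to tangential derivatives of $u$. A Rellich identity shows that the commutator error is of lower order. This gives a bound in $H^{3/2}_k(\Gamma)$, and interpolation gives the one in $H^1_k(\Gamma)$.

\paragraph{The norms.} The work is to bound $H_k$, which \cite{GMS} does by treating low and high frequencies separately. We write $H_k=H_{\ri k}+(H_k-H_{\ri k})$. The first term is expressed through $S_{\ri k}$ by Maue's formula. The second comes from a Fourier multiplier of order $-4$, so one integral handles all frequencies.

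\subsubsection{Results that are quoted, and origins of the ideas}

We use no result proved in \cite{GMS}. Apart from textbook material, our inputs are Theorems \ref{thm:K}--\ref{thm:weak}. The bounds on $K_k'$, on $\NtD$ for nontrapping obstacles, and on the exponential growth of the resolvent are also quoted in \cite{GMS}. Theorems \ref{thm:restr} and \ref{thm:CMM} underlie estimates that are quoted there. The two further inputs are classical. The Morawetz--Ludwig bound on $\DtN$ replaces the microlocal analysis of $H_k$ for convex obstacles in \cite[Theorem 4.37]{Ga}. A weak-type inequality, familiar from the theory of random Schr\"odinger operators, replaces the resolvent estimate of \cite{LSW}.

Bounding layer operators by restricting Fourier transforms to spheres is the method of \cite{GSm}, \cite[Appendix A]{HT}, and \cite[Chapter 4]{Ga}. The multiplier in \eqref{eq:rellich} goes back to Rellich and to \cite{ML}, and was applied to impedance problems on star-shaped domains in \cite{Me,CF}. Differentiating tangentially is the usual way to prove boundary regularity. Lemma \ref{lem:transfer} is a variant of \cite[Theorem 1.5]{Sp} and \cite[Lemma 5.3]{GMS}.

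\subsection{Outline of the paper}

The quoted results are collected in \S\ref{sec:recap}. We bound $S_{\ri k}$ and $H_k$ in \S\ref{sec:H}, the map $\NtD$ in \S\ref{sec:NtD}, and solutions of the interior problem in \S\ref{sec:int}. These three sections are independent of each other, and are combined in \S\ref{sec:proofs}.

\paragraph{Notation.} We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $k$ and of the functions involved. The $L^2(\Gamma)$ inner product is $\langle\cdot,\cdot\rangle$, and $T^\tr$ is the transpose of $T$ for the bilinear pairing $\int_\Gamma\phi\psi$.

\section{Recap of existing results}\label{sec:recap}

\subsection{Weighted Sobolev spaces and the regulariser}

Let $\N{\phi}_0:=\N{\phi}_{L^2(\Gamma)}$ and $\N{\phi}_1^2:=\N{\phi}_0^2+k^{-2}\N{\nabla_\Gamma\phi}_0^2$. When $\Gamma$ is $C^\infty$, these are two of the norms
\[
\N{\phi}_s:=\N{A^{s/2}\phi}_0,\qquad A:=I-k^{-2}\Delta_\Gamma,\qquad s\in\R,
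\]
of the semiclassical Sobolev spaces $H^s_k(\Gamma)$. This scale interpolates with constant one. Operator norms between these spaces are denoted by $\N{\cdot}_{s\to t}$.

Let $R$ satisfy Assumption \ref{ass:R}; then so does $R^\tr$. By the mapping properties of $\Psi^{-1}_\hbar(\Gamma)$,
\begin{equation}\label{eq:R1}
\N{R}_{s-1\to s}\lesssim k^{-1}\qquad\text{for each }s\in\R.
\end{equation}
For large $k$, the real symbol of $kR$ has a constant sign $\sigma=\pm1$ over each component of $\Gamma$. Since $\Oe$ is connected, each component of $\Oi$ has connected boundary, and so $\sigma$ extends to a locally constant function on $\overline{\Oi}$. The symbol of $k\sigma A^mR\in\Psi_\hbar^{2m-1}(\Gamma)$ is at least $c\langle\xi\rangle^{2m-1}$ with $c>0$. G\aa rding's inequality \cite[Proposition E.23]{DZ} therefore gives $k_0\ge1$ such that
\begin{equation}\label{eq:R2}
k^{-1}\N{\psi}_{m-1/2}^2\lesssim\Re\langle\sigma A^mR\psi,\psi\rangle\qquad\text{for } k\ge k_0,\quad m=0,1,\quad \psi\in C^\infty(\Gamma).
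\end{equation}

\subsection{Quoted estimates}

In Theorems \ref{thm:K} and \ref{thm:PDE}, $k\ge k_0$ for an arbitrary fixed $k_0>0$.

\begin{theorem}[{\cite[Appendix A]{HT}, \cite[Chapter 4]{Ga}}]\label{thm:K}
Up to a constant, $\N{K_k'}_{0\to0}$ is bounded by $k^{1/4}\log(k+2)$ if $\Gamma$ is piecewise smooth, by $k^{1/6}\log(k+2)$ if $\Gamma$ is piecewise curved, and by $1$ if $\Gamma$ is $C^\infty$ and curved.
\end{theorem}

\begin{theorem}[{\cite{CHT,Ta}; see \cite[\S2.3]{GSp}}]\label{thm:restr}
Let $\Gamma$ be piecewise smooth and contained in an open ball $U$. There is $C>0$ such that $\N{\partial_nv}_0\le Cr\N{v}_{L^2(U)}$ whenever $r\ge1$ and $(\Delta+r^2)v=0$ in $U$.
\end{theorem}

\begin{theorem}[\cite{CMM}; see also \cite{Ve}]\label{thm:CMM}
If $\Gamma$ is Lipschitz, then the operators $T_{a,b}$ with kernels $(x-y)|x-y|^{-d}\,\mathbf 1_{a<|x-y|<b}$ are bounded on $L^2(\Gamma)$ uniformly in $0<a<b$.
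\end{theorem}

For smooth $\Gamma$, let $L\ge0$ be the Neumann realisation of $-\Delta$ on $L^2(\Oe)$, and let $G(k):=(L-k^2-\ri0)^{-1}$ be its outgoing resolvent. Fix a real $\chi\in C_c^\infty(\R^d)$ equal to one near $\overline{\Oi}$, and put
\[
\rho(k):=\N{\chi G(k)\chi}_{L^2(\Oe)\to L^2(\Oe)} .
\]

\begin{theorem}\label{thm:PDE}
Let $\Gamma$ be $C^\infty$.\footnote{The theorems of \cite{BSW} are stated for $d=2,3$, with a remark that they hold for every $d\ge2$. They are used in that generality in \cite{GMS} too.}
\begin{enumerate}
\item[(a)] {\rm(\cite{ML}; see \cite[Theorem 1.4]{BSW})} If $\Gamma$ is curved, then $\N{\DtN}_{1\to0}\lesssim k$.
\item[(b)] {\rm(\cite[Theorem 1.5]{BSW})} If $\Oi$ is nontrapping, then $\N{\NtD}_{0\to1}\lesssim k^{-1/3}$. If $\Gamma$ is curved, then $\N{\NtD}_{0\to1}\lesssim k^{-2/3}$.
\item[(c)] {\rm(\cite[Theorem 2]{Bu}, \cite{Vo})} There is $\alpha'>0$ such that $\rho(k)\lesssim\re^{\alpha'k}$.
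\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Lemma 3.1]{AENSS}}]\label{thm:weak}
Let $L$ be self-adjoint and $M$ Hilbert--Schmidt on a separable Hilbert space. Then the limit $M(L-\lambda-\ri0)^{-1}M^*$ exists in Hilbert--Schmidt norm for almost every $\lambda\in\R$. With an absolute constant $C$,
\[
\big|\big\{\lambda:\N{M(L-\lambda-\ri0)^{-1}M^*}_{\rm HS}>t\big\}\big|\le C\N{M}_{\rm HS}^2/t\qquad\text{for all }t>0.
\]
\end{theorem}

\section{Bounds on $S_{\ri k}$ and $H_k$}\label{sec:H}

\begin{lemma}[Imaginary wavenumber]\label{lem:ik}
If $\Gamma$ is Lipschitz, then $\N{S_{\ri k}}_{0\to1}\lesssim k^{-1}$ and $\N{H_{\ri k}}_{1\to0}\lesssim k$.
\end{lemma}

\begin{proof}
The kernel $\Phi_{\ri k}(x)=k^{d-2}\Phi_\ri(kx)$ is positive, radial, and exponentially decaying, and $k^2\Phi_{\ri k}$ has integral one. The part of $\Gamma$ in any ball of radius $r$ has measure at most $Cr^{d-1}$. Schur's test therefore gives
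\[
\N{S_{\ri k}}_{0\to0}\le\sup_{x\in\Gamma}\int_\Gamma\Phi_{\ri k}(x-y)\rd s(y)\lesssim\int_0^\infty r^{d-1}|\partial_r\Phi_{\ri k}|\rd r\lesssim k^{-1}.
\]
Integrating $-\Delta\Phi_{\ri k}=\delta_0-k^2\Phi_{\ri k}$ over the ball of radius $|x|$ shows that
\[
\nabla\Phi_{\ri k}(x)=-\frac{x}{|\mathbb S^{d-1}|\,|x|^d}\int_{|y|>|x|}k^2\Phi_{\ri k}(y)\rd y .
\]
The operator with kernel $\nabla\Phi_{\ri k}(x-y)\mathbf 1_{|x-y|>a}$ thus equals $-|\mathbb S^{d-1}|^{-1}\int_{|y|>a}T_{a,|y|}\,k^2\Phi_{\ri k}(y)\rd y$. By Theorem \ref{thm:CMM}, it is bounded on $L^2(\Gamma)$ uniformly in $a$ and $k$. Its tangential part tends to $\nabla_\Gamma S_{\ri k}$ as $a\to0$, so $\N{\nabla_\Gamma S_{\ri k}}_{0\to0}\lesssim1$. This proves the first bound. Maue's formula \eqref{eq:maue} now gives $\N{H_{\ri k}\phi}_0\lesssim k\N{\phi}_0+\N{\nabla_\Gamma\phi}_0$, which is the second.
\end{proof}

\begin{theorem}[Real wavenumber]\label{thm:H}
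Let $k\ge k_0>0$. If $\Gamma$ is piecewise smooth, then $\N{H_k}_{1\to0}\lesssim k\log(k+2)$. If $\Gamma$ is $C^\infty$ and curved, then $\N{H_k}_{1\to0}\lesssim k$.
\end{theorem}

\begin{proof}
By Green's representation formula, $\cK_k\phi-\cS_k\DtN\phi$ vanishes in $\Oi$. Its interior Neumann trace gives $H_k=(\frac12I+K_k')\DtN$. The second claim then follows from Theorems \ref{thm:K} and \ref{thm:PDE}(a).

For the first claim, by Lemma \ref{lem:ik} it is enough to show that
\begin{equation}\label{eq:diff}
|\langle(H_k-H_{\ri k})\phi,\psi\rangle|\lesssim k\log(k+2)\qquad\text{for }\phi,\psi\in H^1(\Gamma)\text{ with }\N{\phi}_0=\N{\psi}_0=1.
\end{equation}
Let $F_\phi(\xi):=\int_\Gamma\phi(x)\,\partial_n(\re^{-\ri x\cdot\xi})\rd s(x)$. Then $|F_\phi|\lesssim|\xi|$ and $|\nabla F_\phi|\lesssim1+|\xi|$. Moreover
\begin{equation}\label{eq:sphere}
\int_{|\xi|=r}|F_\phi|^2\rd s\lesssim r^2\qquad\text{for all }r>0 .
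\end{equation}
For $r\le1$ this follows from the pointwise bound. For $r\geq1$, let $v(x):=\int_{|\xi|=r}\re^{\ri x\cdot\xi}a(\xi)\rd s(\xi)$ with $\N{a}_{L^2}=1$. We have $\N{v}_{L^2(U)}\lesssim1$ uniformly in $r$: cover the sphere by the caps $\pm\xi_j\ge r/\sqrt d$, and on each use Plancherel's theorem in the other $d-1$ variables. Theorem \ref{thm:restr} gives $|\int_{|\xi|=r}F_\phi\overline a|=|\langle\phi,\partial_nv\rangle|\lesssim r$, which is \eqref{eq:sphere}. It follows that $\mu(r):=\int_{|\xi|=r}F_\phi\overline{F_\psi}\rd s$ satisfies
\begin{equation}\label{eq:mu}
|\mu(r)|\lesssim r^2\qquad\text{and}\qquad|\mu'(r)|\lesssim(1+r)^{d+1},
\end{equation}
where the second bound comes from the pointwise estimates.

Let $z=k+\ri\varepsilon$ with $0<\varepsilon\le k$. The Fourier transform of $\cK_z\phi-\cK_{\ri k}\phi$ is
\[
\Big(\frac1{|\xi|^2-z^2}-\frac1{|\xi|^2+k^2}\Big)F_\phi(\xi)=\frac{(z^2+k^2)F_\phi(\xi)}{(|\xi|^2-z^2)(|\xi|^2+k^2)} .
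\]
By \eqref{eq:sphere}, this difference of potentials lies in $H^2(\R^d)$, and $(1+|\xi|^2)^{-1}F_\psi\in L^2(\R^d)$. We may therefore compute the pairing of its normal derivative with $\psi$ by Parseval's formula:
\[
(2\pi)^d\langle(H_z-H_{\ri k})\phi,\psi\rangle=\int_0^\infty\frac{Q(r)}{r-z}\rd r,\qquad Q(r):=\frac{(z^2+k^2)\mu(r)}{(r+z)(r^2+k^2)} .
\]
By \eqref{eq:mu}, $|Q(r)|\lesssim k^2/(r+k)$ for all $r>0$, and $|Q'(r)|\lesssim k^d$ for $|r-k|\le k/2$. Put $\ell:=k(k+2)^{-d}\le k/4$. On $|r-k|\le\ell$, write $Q(r)=Q(k)+(Q(r)-Q(k))$, and use $|r-z|\geq|r-k|$ and $|\int_{k-\ell}^{k+\ell}(r-z)^{-1}\rd r|\le\pi$. This gives
\[
\Big|\int_0^\infty\frac{Q(r)}{r-z}\rd r\Big|\lesssim|Q(k)|+\ell k^d+\int_{r>0,\,|r-k|>\ell}\frac{k^2\rd r}{(r+k)|r-k|}\lesssim k+k\log\frac k\ell\lesssim k\log(k+2).
\]
The constants do not depend on $\varepsilon$, and \eqref{eq:diff} follows on letting $\varepsilon\to0$.
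\end{proof}

\section{Bounds on the exterior Neumann-to-Dirichlet map}\label{sec:NtD}

In this section $\Gamma$ is $C^\infty$ and $k\ge1$. The two lemmas are needed only for Parts (iii) and (iv) of Theorem \ref{thm:inv}.

\begin{lemma}[From the resolvent to $\NtD$]\label{lem:transfer}
We have $\N{\NtD}_{0\to1}\lesssim k^{-1}+k\rho(k)$.
\end{lemma}

\begin{proof}
Let $h\in C^\infty(\Gamma)$, and use normal coordinates $(t,x')$ in $\Oe$, with $t$ the distance to $\Gamma$. Put $v:=t\,\theta(t)\exp(-tkA^{1/2})h$, where the cut-off $\theta$ equals one near $t=0$ and confines $v$ to a thin collar on which $\chi=1$. Then $\gamma^+v=0$ and $\partial_n^+v=h$. Expanding $h$ in eigenfunctions of $A$ gives
\[
\N{v}_{H^2}^2+k^4\N{v}_{L^2}^2\lesssim\langle kA^{1/2}h,h\rangle=k\N{h}_{1/2}^2 .
\]
Hence $F:=(\Delta+k^2)v$ satisfies $\N{F}_{L^2}\lesssim k^{1/2}\N{h}_{1/2}$. With $u_1:=G(k)F$, the solution of \eqref{eq:ext} is $v+u_1$, and so $\NtD h=\gamma^+u_1$.

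We have $\N{\chi u_1}_{L^2}\le\rho\N{F}_{L^2}$ and $\Delta u_1=-F-k^2u_1$. Elliptic regularity for the Neumann Laplacian then gives $\N{u_1}_{H^2(V)}\lesssim(1+k^2\rho)\N{F}_{L^2}$ on a smaller collar $V$. By the trace inequality,
\[
\N{\NtD h}_{3/2}\lesssim k^{-3/2}\N{u_1}_{H^2(V)}+k^{1/2}\N{u_1}_{L^2(V)}\lesssim(k^{-1}+k\rho)\N{h}_{1/2}.
\]
Green's second identity and the radiation condition give $(\NtD)^\tr=\NtD$. The same bound therefore holds from $H^{-3/2}_k(\Gamma)$ to $H^{-1/2}_k(\Gamma)$, and the lemma follows by interpolation.
\end{proof}

\begin{lemma}[The resolvent for most frequencies]\label{lem:most}
For every $\delta>0$ there are $C>0$ and $J\subset[1,\infty)$ with $|J|\le\delta$ such that $\rho(k)\le Ck^{d-1}(\log(k+2))^2$ for $k\in[1,\infty)\setminus J$.
\end{lemma}

\begin{proof}
Let $\kappa\ge1$ and $\Pi:=\mathbf 1_{[0,5\kappa^2]}(L)$, and fix an integer $p>d/4$. For $v$ in the range of $\Pi$, elliptic regularity gives $\N{v}_{H^{2p}}\lesssim\N{(L+1)^pv}_{L^2}\lesssim\kappa^{2p}\N{v}_{L^2}$. The Gagliardo--Nirenberg inequality then gives $\N{v}_{L^\infty}\lesssim\kappa^{d/2}\N{v}_{L^2}$. Thus the kernel of $\Pi$ satisfies $\sup_x\int|\Pi(x,y)|^2\rd y\lesssim\kappa^d$, and $M:=\chi\Pi$ has $\N{M}_{\rm HS}^2\lesssim\kappa^d$.

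For $k\in[\kappa,2\kappa]$, the operator $(L-k^2)^{-1}(I-\Pi)$ has norm at most one. Hence
\[
\rho(k)\le\N{\chi}_{L^\infty}^2+\N{M(L-k^2-\ri0)^{-1}M^*}.
\]
By Theorem \ref{thm:weak} and the substitution $\lambda=k^2$, the last term exceeds $t$ only on a subset of $[\kappa,2\kappa]$ of measure at most $C'\kappa^{d-1}/t$. For $j=0,1,\dots$, take $\kappa=2^j$ and $t=2C'\delta^{-1}(j+1)^2\kappa^{d-1}$. The union $J$ of the exceptional sets has measure at most $\frac\delta2\sum_j(j+1)^{-2}\le\delta$, and the claimed bound holds outside $J$.
\end{proof}

\section{The interior problem with a nonlocal impedance condition}\label{sec:int}

\begin{theorem}\label{thm:int}
Let $\Gamma$, $R$, and $\eta$ be as in Theorem \ref{thm:inv}, and let $k\ge k_0$ with $k_0$ as in \eqref{eq:R2}. Suppose that $u\in C^\infty(\overline{\Oi})$ satisfies $(\Delta+k^2)u=0$, and put
\[
f:=\gamma^-u,\qquad w:=\partial_n^-u,\qquad g:=Rw-\ri\eta f,\qquad E_s:=\N{f}_s+k^{-1}\N{w}_{s-1}.
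\]
Then $E_s\lesssim\N{g}_s$ for $s=1/2$ and for $s=3/2$.
\end{theorem}

\begin{proof}
Let $m\in\{0,1\}$, $s=m+1/2$, and $I_m:=\Im\langle\sigma A^mf,w\rangle$. Since $Rw=g+\ri\eta f$, the inequality \eqref{eq:R2} gives
\[
k^{-1}\N{w}_{s-1}^2\lesssim\Re\langle\sigma A^mg,w\rangle-\eta I_m\le\N{g}_s\N{w}_{s-1}+|\eta||I_m| .
\]
By \eqref{eq:R1}, also $|\eta|\N{f}_s\lesssim k^{-1}\N{w}_{s-1}+\N{g}_s$. Together these give
\begin{equation}\label{eq:energy}
E_{m+1/2}^2\lesssim\N{g}_{m+1/2}^2+k^{-1}|I_m| .
\end{equation}
To bound $I_m$ we use Green's identity on each component of $\Oi$, in the form
\begin{equation}\label{eq:green}
\Im\langle\sigma\partial_n^-v,\gamma^-v\rangle=\Im\int_{\Oi}\sigma\,\overline v\,(\Delta+k^2)v\qquad\text{for }v\in C^\infty(\overline{\Oi}).
\end{equation}
Taking $v=u$ shows that $I_0=0$, and this proves the case $s=1/2$.

For the case $s=3/2$ we first bound $u$ inside $\Oi$. Direct differentiation and the Helmholtz equation give the Rellich identity
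\begin{equation}\label{eq:rellich}
|\nabla u|^2+k^2|u|^2=\nabla\cdot\Big[2\Re\Big(\big(x\cdot\nabla\overline u+\tfrac{d-1}2\overline u\big)\nabla u\Big)+x\big(k^2|u|^2-|\nabla u|^2\big)\Big].
\end{equation}
On $\Gamma$ the bracket is bounded by $C(|\nabla u|^2+k^2|u|^2)$, and $|\nabla u|^2=|\nabla_\Gamma f|^2+|w|^2$. Integrating \eqref{eq:rellich} over $\Oi$ therefore gives, with no condition on the shape of $\Oi$,
\begin{equation}\label{eq:H1}
\N{\nabla u}_{L^2(\Oi)}+k\N{u}_{L^2(\Oi)}\lesssim\N{\nabla u}_{L^2(\Gamma)}+k\N{f}_0\lesssim kE_1 .
\end{equation}
The $H^2$ estimate for the Dirichlet Laplacian then gives
\begin{equation}\label{eq:H2}
\N{u}_{H^2(\Oi)}\lesssim\N{\Delta u}_{L^2(\Oi)}+\N{f}_{H^{3/2}(\Gamma)}\lesssim k^2E_1+k^{3/2}\N{f}_{3/2}\lesssim k^2E_{3/2}.
\end{equation}

Extend $n$ to a smooth real vector field on $\R^d$, and let $Y:=n\cdot\nabla$. The fields $\tau_{jl}:=n_j\partial_l-n_l\partial_j$ are tangent to $\Gamma$, and $\nabla_\Gamma f\cdot\nabla_\Gamma\overline w=\sum_{j<l}(\tau_{jl}f)(\tau_{jl}\overline w)$. Since $I_0=0$,
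\[
I_1=k^{-2}\sum_{j<l}\Im\langle\sigma\tau_{jl}f,\tau_{jl}w\rangle .
\]
Let $\tau$ be one of these fields, and apply \eqref{eq:green} to $v=\tau u$. We have
\[
(\Delta+k^2)v=[\Delta,\tau]u,\qquad\gamma^-v=\tau f,\qquad\partial_n^-v=\tau w+\gamma^-[Y,\tau]u .
\]
Here $[\Delta,\tau]$ is a second-order differential operator and $[Y,\tau]$ is a vector field, and neither depends on $k$. By \eqref{eq:H1}, \eqref{eq:H2}, and $E_1\le E_{3/2}$,
\[
|\Im\langle\sigma\tau w,\tau f\rangle|\lesssim\N{u}_{H^2(\Oi)}\N{\nabla u}_{L^2(\Oi)}+\N{\nabla u}_{L^2(\Gamma)}^2\lesssim k^3E_{3/2}E_1 .
\]
Thus $k^{-1}|I_1|\lesssim E_{3/2}E_1$. The Cauchy--Schwarz inequality gives $E_1^2\le E_{1/2}E_{3/2}$, and so \eqref{eq:energy} becomes
\[
E_{3/2}^2\lesssim\N{g}_{3/2}^2+E_{3/2}^{3/2}E_{1/2}^{1/2}.
\]
By Young's inequality and the case $s=1/2$, we conclude that $E_{3/2}\lesssim\N{g}_{3/2}+E_{1/2}\lesssim\N{g}_{3/2}$.
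\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

By \eqref{eq:transp},
\begin{equation}\label{eq:Btr}
\B=\big(B'_{k,\eta,R^\tr}\big)^\tr .
\end{equation}
The hypotheses on $R$ in both theorems are preserved by transposition. It is therefore enough to prove the bounds for $\Bp$.

\subsection{Proof of Theorem \ref{thm:norm}}

We have
\[
\N{\Bp}_{0\to0}\le|\eta|\big(\tfrac12+\N{K_k'}_{0\to0}\big)+\N{H_k}_{1\to0}\N{R}_{0\to1}.
\]
The bound $\N{R}_{0\to1}\lesssim k^{-1}$ holds by \eqref{eq:R1} in Cases (i) and (ii), and by Lemma \ref{lem:ik} in Cases (iii) and (iv). Theorems \ref{thm:K} and \ref{thm:H} bound the other factors and give the result. \qed

\subsection{Proof of Theorem \ref{thm:inv}}

Choose $k_0$ so that \eqref{eq:R2} holds for both $R$ and $R^\tr$, and let $k\ge k_0$. Given $\phi\in C^\infty(\Gamma)$, put $h:=\Bp\phi$ and $u:=(\cK_kR-\ri\eta\cS_k)\phi$. The function $u$ is smooth up to $\Gamma$ from each side. By the jump relations \eqref{eq:jump}, $\partial_n^+u=h$, and so $\gamma^+u=\NtD h$. The same relations show that the interior data of $u$, in the notation of Theorem \ref{thm:int}, are
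\begin{equation}\label{eq:data}
f=\NtD h-R\phi,\qquad w=h-\ri\eta\phi,\qquad g=Rh-\ri\eta\NtD h .
\end{equation}

\paragraph{Invertibility.} Fix $k$. In the ordinary pseudodifferential calculus, $K_k$ and $K_k'$ have order $-1$, while $H_k$ and $R$ have orders $1$ and $-1$ and real principal symbols. Hence $\B$ and $\Bp$ have order zero, with principal symbols of the form $\ri\eta/2+p$ with $p$ real. They are therefore elliptic. They have index zero, since the symbols $\ri\eta/2+tp$ are elliptic for $0\le t\le1$.

If $\Bp\phi=0$, then $\phi$ is smooth and $g=0$ in \eqref{eq:data}. Theorem \ref{thm:int} gives $w=0$, and so $\phi=0$. Thus $\Bp$ is invertible on $L^2(\Gamma)$, and so is $\B$ by \eqref{eq:Btr}. By ellipticity, both operators are bijections of $C^\infty(\Gamma)$.

\paragraph{The interior estimate in $H^1_k(\Gamma)$.} For any $g\in C^\infty(\Gamma)$, the potential $v:=\cK_k(\B)^{-1}g$ satisfies $R\partial_n^-v-\ri\eta\gamma^-v=g$, by \eqref{eq:jump}. Theorem \ref{thm:int} shows that the linear map $T:g\mapsto\partial_n^-v$ satisfies $\N{T}_{s\to s-1}\lesssim k$ for $s=1/2$ and $s=3/2$. By interpolation,
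\[
\N{T}_{1\to0}\lesssim k .
\]
Applying Theorem \ref{thm:int} to a difference of solutions shows that every smooth interior solution with data $g$ has Neumann trace $Tg$.

\paragraph{Conclusion.} In particular, $w=Tg$ in \eqref{eq:data}. Using \eqref{eq:R1}, we obtain
\[
|\eta|\N{\phi}_0\le\N{h}_0+\N{w}_0\lesssim\N{h}_0+k\N{Rh-\ri\eta\NtD h}_1\lesssim\big(1+k\N{\NtD}_{0\to1}\big)\N{h}_0 .
\]
By density of $C^\infty(\Gamma)$ and \eqref{eq:Btr},
\[
\beta(k)\lesssim1+k\N{\NtD}_{0\to1}.
\]
Parts (i) and (ii) now follow from Theorem \ref{thm:PDE}(b). Lemma \ref{lem:transfer} gives $\beta(k)\lesssim1+k^2\rho(k)$. Part (iii) then follows from Lemma \ref{lem:most}, and Part (iv) from Theorem \ref{thm:PDE}(c). \qed

\appendix

\section{Layer potentials and their standard properties}\label{app:layer}

For $z\neq0$ with $\Im z\ge0$, let $\Phi_z$ be the outgoing fundamental solution of $-\Delta-z^2$. When $\Im z>0$, its Fourier transform is $(|\xi|^2-z^2)^{-1}$. The layer potentials are
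\[
\cS_z\phi(x):=\int_\Gamma\Phi_z(x-y)\phi(y)\rd s(y),\qquad\cK_z\phi(x):=\int_\Gamma\partial_{n(y)}\Phi_z(x-y)\phi(y)\rd s(y),
\]
and the boundary operators are determined by the jump relations
\begin{equation}\label{eq:jump}
\gamma^\pm\cS_z=S_z,\quad\partial_n^\pm\cS_z=\mp\tfrac12I+K_z',\quad\gamma^\pm\cK_z=\pm\tfrac12I+K_z,\quad\partial_n^\pm\cK_z=H_z .
\end{equation}
For Lipschitz $\Gamma$, the operators $S_z:L^2(\Gamma)\to H^1(\Gamma)$ and $H_z:H^1(\Gamma)\to L^2(\Gamma)$ are bounded and depend continuously on $z$, and
\begin{equation}\label{eq:transp}
S_z^\tr=S_z,\qquad K_z^\tr=K_z',\qquad H_z^\tr=H_z .
\end{equation}
See \cite[\S2]{CGLS} for these facts, and \cite[Chapters 7 and 9]{Tay} for the pseudodifferential properties at fixed $z$ when $\Gamma$ is smooth.

With $\tau_{jl}=n_j\partial_l-n_l\partial_j$, Maue's formula \cite{Ma} reads
\begin{equation}\label{eq:maue}
H_z\phi=z^2\sum_jn_jS_z(n_j\phi)+\sum_{j<l}\tau_{jl}S_z\tau_{jl}\phi\qquad\text{for }\phi\in H^1(\Gamma).
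\end{equation}
To check it in any dimension, note that $\cK_z\phi=-\sum_j\partial_j\cS_z(n_j\phi)$. Integration by parts on $\Gamma$ gives $\cS_z\tau_{jl}\phi=\partial_l\cS_z(n_j\phi)-\partial_j\cS_z(n_l\phi)$. Hence $\partial_l\cK_z\phi=z^2\cS_z(n_l\phi)-\sum_j\partial_j\cS_z\tau_{jl}\phi$ away from $\Gamma$, and the normal component of this identity on $\Gamma$ is \eqref{eq:maue}.

\section{Geometric definitions}\label{app:geo}

We follow \cite[Appendix B]{GMS}. The boundary $\Gamma$ is \emph{piecewise smooth} if it is the union of the closures of finitely many disjoint smooth pieces, in the sense of \cite[Definition 1.1]{GSp}. In particular, each piece extends to a larger smooth hypersurface. It is \emph{piecewise curved} if, in addition, every piece has definite second fundamental form.

The phrase ``$\Gamma$ is $C^\infty$ and \emph{curved}'' means that $\Oi$ is convex and its smooth boundary has strictly positive principal curvatures. This is the setting of the corresponding parts of \cite[Theorems 2.1 and 2.3]{GMS}, whose proofs use convexity and nontrapping.

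A smooth obstacle is \emph{nontrapping} if, for every ball containing it, all generalised billiard trajectories in $\Oe$ (in the sense of \cite{MS}) that start in the ball leave it within a common finite time.

\end{document}
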